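\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linktoc=page]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\theoremstyle{definition}
\newtheorem{instance}[theorem]{Example}
\newtheorem{situation}[theorem]{}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\mob}{mob}

\title[Multiplicities of sparse systems]{Multiplicities of sparse systems and truncated arcs}
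\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that, in any fixed number of variables, an isolated root in the
torus of a polynomial system with \(N\) monomials has multiplicity
at most \(2^{O(N)}\). For \(n\) equations with \(n+k+1\) monomials and roots of
bounded corank, the bound is \((2n)^{O(k)}\). We also find the order of growth in
the Gabrielov--Khovanskii problem: in a generic \(a\)-parameter family of
map germs in \(r\) variables, all multiplicities are at most \(r!\,(a+1)\).
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A sparse system, or fewnomial system, is a system of Laurent polynomial
equations whose size is measured by the number of monomials in it,
regardless of their degrees. Khovanskii \cite{Kh} bounded the number of
nondegenerate positive solutions of such a system in terms of this size.
Over the complex numbers the number of solutions admits no such bound, but
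the multiplicity of a single solution with nonzero coordinates does. For
example, a nonzero root of a polynomial in one variable with \(N\) terms has
multiplicity less than \(N\).

The problem of estimating this multiplicity in several variables goes back to
Gabrielov \cite{Ga1}, who obtained the bound \(2^{N(N-1)/2}(n+1)^{N}\) for
\(n\) equations in \(n\) variables with \(N\) monomials. The theorem of
Gabrielov and Khovanskii on Noetherian functions \cite{GK}, applied to
exponentials, gives \(2^{O(N\log N)}\) when \(n\) is fixed. The problem was
taken up again by Koiran and Skomra \cite{KS}, who treated a sparse plane curve
meeting a curve of low degree, and by Bihan, Dickenstein, and Forsg{\aa}rd
\cite{BDF}, who gave examples of high multiplicity and much smaller upper
bounds under a genericity hypothesis. Our aim is a bound whose exponent is
linear in \(N\), with no genericity hypothesis. In its simplest form the result
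reads as follows.

\begin{theorema}
\label{thm:A}
For every \(n\) there is a constant \(C\) with the following property. If \(n\)
Laurent polynomials in \(n\) variables involve \(N\) monomials altogether, then
each of their isolated common zeros in \((\C^{\ast})^{n}\) has multiplicity at
most \(C^{N}\).
\end{theorema}

The full statement (Theorem \ref{thm:main}) allows complex exponents and lets
\(n\) vary. Writing \(N=n+k+1\), it gives the bound \((2n)^{O(k)}\) for all roots
at which the Jacobian matrix has bounded corank. This is the correct order of
the exponent when \(n\ge k^{2}\).

The proof leads to a second problem, raised in \cite{GK} and named after its
authors by Pukhlikov \cite{Pu2}: how large can the multiplicity of a map germ be
in a generic family with \(a\) parameters? For germs in \(r\) variables the
estimate of \cite{GK} is polynomial in \(a\), of a degree growing with \(r\).
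Pukhlikov \cite{Pu1,Pu2} obtained good estimates when \(a\) is small compared with
\(r\). We show that the growth is linear.

\begin{theorema}
\label{thm:B}
Among all map germs \((\C^{r},0)\to(\C^{r},0)\), those of multiplicity at least
\(q\) have codimension at least \(q/r!-1\).
\end{theorema}

Germs whose components all vanish to order \(d\) have multiplicity at least
\(d^{r}\) and codimension asymptotic to \(d^{r}/(r-1)!\). So Theorem \ref{thm:B} is
asymptotically optimal up to a factor \(r\).

Theorem \ref{thm:A} falls short of the strongest expectation. Koiran and Skomra
ask whether the multiplicity is polynomial in \(N\) when \(n=2\), and we do not
answer this. Moreover, our constant is doubly exponential in the corank, so
the bound of \cite{Ga1} remains better when the corank is large.

The starting point of the proof is an idea of Gabrielov \cite{Ga2}, extended to
several variables in \cite{GK}: after a generic perturbation, the multiplicity
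becomes an integral of small multiplicities against the Euler characteristic.
We recall this in Section \ref{sec:reductions}. In Section \ref{sec:arcs} we
express the integrand by Euler characteristics of spaces of truncated arcs, in
the spirit of the formula of Denef and Loeser \cite{DL} for Lefschetz numbers.
In Section \ref{sec:codim} we prove Theorem \ref{thm:B}, together with a variant
which shows that arcs of length \(M=O(k)\) suffice. The gain comes from the
grading on arcs. Their equations have degree about \(M\) in about \(M\) unknowns,
but the \(j\)-th coefficient of an arc has weight \(j\). B\'ezout's number \(M^{M}\)
is therefore divided by \(M!\), and what remains is exponential in \(M\).

\section{Sparse systems}
\label{sec:statement}
We fix the notation and state the general result.

\begin{situation}
\label{sit:notation}
Let \(n\ge 1\) and \(k\ge 0\) be integers.
\begin{enumerate}
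\item Let \(a_{0},\ldots,a_{n+k}\in\C^{n}\) be distinct vectors.
\item Let \(F=(F_{1},\ldots,F_{n})\) be a system of exponential sums
\[
F_{i}(z)=\sum_{j=0}^{n+k}c_{ij}\exp(a_{j}\cdot z),\qquad c_{ij}\in\C .
\]
\item Let \(\mu=\dim\C[[z]]/(F_{1},\ldots,F_{n})\), and let \(r\) be the corank of
the Jacobian matrix of \(F\) at \(0\).
\end{enumerate}
A system of Laurent polynomials with \(n+k+1\) monomials takes this form in
logarithmic coordinates centered at any point of the torus.
\end{situation}

\begin{situation}
\label{sit:hypothesis}
\textbf{Hypothesis.} The origin is an isolated zero of \(F\), and \(r\ge 1\).

If \(r=0\), then \(\mu=1\), so nothing is lost. The hypothesis forces \(r\le k\).
Indeed, since the zero is isolated, the \(F_{i}\) are linearly independent and the
\(a_{j}\) lie in no affine hyperplane. The sums with exponents \(a_{j}\) that vanish
to order two at \(0\) therefore form a space of dimension \(k\), and it contains
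\(r\) independent combinations of the \(F_{i}\).
\end{situation}

\begin{theorem}
\label{thm:main}
For each \(r\ge 1\) there is a constant \(C_{r}\) such that, in the notation of
\S\ref{sit:notation} and under Hypothesis \ref{sit:hypothesis},
\[
\mu\le C_{r}^{k}\,n^{6k+4r+12}.
\]
One can take \(\log C_{r}=(r+1)^{O(r)}\).
\end{theorem}

Since \(r\le n\), Theorem \ref{thm:A} follows, and it holds for exponential sums
too. In particular, an isolated critical point in the torus of a Laurent
polynomial with \(N\) terms in \(n\) variables has Milnor number at most \(C^{N}\).
Complex exponents let us treat components of positive dimension as well.

\begin{corollary}
Consider any number of Laurent polynomials, in any number of variables, with
\(N\) monomials altogether. Every irreducible component of codimension \(c\ge1\) of
their zero scheme in the torus has multiplicity at most \(C^{N}\), where \(C\)
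depends only on \(c\).
\end{corollary}
\begin{proof}
At a general point of the component the scheme is Cohen--Macaulay and its
reduction is smooth. In logarithmic coordinates, cut by a \(c\)-dimensional affine
subspace transverse to the reduction at that point. We get exponential sums in
\(c\) variables with an isolated zero, whose length is the multiplicity in
question. Passing to \(c\) general linear combinations keeps the zero isolated and
does not decrease the length. Now apply Theorem \ref{thm:main} with \(n=c\).
\end{proof}

Two examples show how the theorem compares with lower bounds.

\begin{instance}
Let \(d\ge 2\) and \(n=kd\), and let \(\zeta\) be a primitive \(d\)-th root of unity.
Take variables \(y_{ij}\) with \(1\le i\le k\), \(1\le j\le d\), and put
\(Y_{i}=\prod_{j}y_{ij}\). The \(n\) equations
\begin{align*}
1-y_{1j}&=\zeta^{j}(1-y_{1d}) && (j<d),\\
1-y_{ij}&=\zeta^{j}(1-Y_{i-1}) && (i\ge 2),\\
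Y_{k}&=1
\end{align*}
involve \(n+k+1\) monomials. With \(s=1-y_{1d}\), the first two groups give
\(1-Y_{i}=s^{d^{i}}\). Hence \((1,\ldots,1)\) is a root of corank one and
multiplicity \((n/k)^{k}\). For bounded corank and \(n\ge k^{2}\), the logarithm of
the largest multiplicity thus has order \(k\log n\).
\end{instance}

\begin{instance}
The system \((y_{1}-1)^{d}=\cdots=(y_{n}-1)^{d}=0\) has \(k=n(d-1)\) and a root of
multiplicity \((1+k/n)^{n}\). For fixed \(n\), we know of no examples growing faster
than a constant times \(k^{n}\).
\end{instance}

\section{Generalities on Euler characteristics}
\label{sec:euler}
In this paper \emph{definable} means globally subanalytic. For the facts on
definable sets used below see \cite{vdD}. We write \(\chi\) for the Euler
characteristic with compact supports. It is additive, it is preserved by
definable bijections, it is the usual one on compact sets, and it equals \(1\) on a
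complex affine space. For a definable function \(\varphi\colon X\to\mathbb{Z}\) put
\(\int_{X}\varphi\,d\chi=\sum_{q}q\,\chi(\varphi^{-1}(q))\). This integral can be
computed fibre by fibre along any definable map (Fubini's theorem).

\begin{lemma}
\label{lem:balls}
Let \(U\subset\R^{d}\) be a compact definable neighborhood of a point \(\xi_{0}\), and
let \(Z\subset[0,1]\times U\) be a closed definable set with fibres
\(Z_{\varepsilon}\subset U\). Let \(\varrho\ge 0\) be a continuous definable function on
\(U\) vanishing exactly at \(\xi_{0}\). For \(0<\varepsilon\ll\rho\ll 1\), the number
\(\chi(Z_{\varepsilon}\cap\{\varrho\le\rho\})\) does not depend on \(\rho\) or on
\(\varrho\).
\end{lemma}
\begin{proof}
By Hardt's theorem, the map \((\varrho,\varepsilon)\colon Z\to\R^{2}\) is trivial over a
cell \(\{0<\rho<\rho_{0},\ 0<\varepsilon<\eta(\rho)\}\) with \(\eta\) continuous. So for
fixed \(\rho'<\rho<\rho_{0}\) and small \(\varepsilon\), the set
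\(Z_{\varepsilon}\cap\{\varrho\le\rho'\}\) is a deformation retract of
\(Z_{\varepsilon}\cap\{\varrho\le\rho\}\). Given two functions \(\varrho_{1},\varrho_{2}\),
choose four small nested sublevel sets belonging alternately to \(\varrho_{1}\) and
\(\varrho_{2}\), and intersect them with \(Z_{\varepsilon}\). Both composites of two
consecutive inclusions are isomorphisms on homology. Hence so is each inclusion.
\end{proof}

The next lemma is the argument of Milnor \cite{Mi}, carried out with weights.

\begin{lemma}
\label{lem:weighted}
Give the coordinates of \(\R^{d}\) positive integer weights
\(\omega_{1},\ldots,\omega_{d}\). Let \(D\ge 2\max\omega_{i}\), and let
\(Q_{0},\ldots,Q_{s}\) be real polynomials of weighted degree at most \(D\). Then
\[
\bigl|\chi(\{Q_{0}\ge 0,\ Q_{1}=\cdots=Q_{s}=0\})\bigr|\le(2D)^{2}\,\Pi,
\qquad \Pi=\prod_{i=1}^{d}\frac{2D}{\omega_{i}} .
\]
\end{lemma}
\begin{proof}
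Let \(Z=\{Q_{1}=\cdots=Q_{s}=0\}\) and \(Z_{R}=Z\cap\{|x|^{2}=R\}\). We first show that
\(|\chi(Z_{R})|\le\Pi\). The proper function
\(\Phi=\sum_{i\ge1}Q_{i}^{2}+(|x|^{2}-R)^{2}\) has weighted degree at most \(2D\), and
\(Z_{R}\) is a deformation retract of \(\{\Phi\le\varepsilon\}\) for small
\(\varepsilon\). Adding a small generic linear form to \(\Phi\) makes it a Morse
function and does not change this sublevel set up to diffeomorphism. It suffices
to count the critical points. After a translation none of them has a zero
coordinate. Substitute \(x_{i}=y_{i}^{\omega_{i}}\) in the critical equations. Each
critical point gives \(\prod\omega_{i}\) nondegenerate complex solutions of \(d\)
equations of degree at most \(2D\). By B\'ezout's theorem there are at most \(\Pi\)
critical points.

For large \(R\) we have \(Z\cap\{|x|^{2}\ge R\}\cong Z_{R}\times[R,\infty)\), which has
\(\chi=0\). With a new variable \(y\) of weight one, this gives
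\[
2\chi(Z)=\chi(\{x\in Z,\ |x|^{2}+y^{2}=R\})-\chi(Z_{R}).
\]
Hence \(|\chi(Z)|\le 2D\,\Pi\). Finally apply this estimate to the two algebraic sets
on the right of
\[
2\chi(Z\cap\{Q_{0}\ge0\})=\chi(\{x\in Z,\ Q_{0}=y^{2}\})+\chi(Z\cap\{Q_{0}=0\}).\qedhere
\]
\end{proof}

\section{Reductions}
\label{sec:reductions}
Following \cite{Ga2,GK}, we write \(\mu\) as an integral over a Euclidean ball. The
notation is that of \S\ref{sit:notation}.

For an \(r\)-tuple \(f\) in \(\OO=\C[[x_{1},\ldots,x_{r}]]\) put \(\mu(f)=\dim\OO/(f)\).
Thus \(\mu(f)=0\) if \(f(0)\ne0\). Let \(\mm\) be the maximal ideal. By Nakayama's
lemma, for any ideal \(I\),
\begin{equation}
\label{eq:nakayama}
\dim\OO/I\ge q\iff\dim\OO/(I+\mm^{q})\ge q .
\end{equation}
The right side is a closed algebraic condition on the \((q-1)\)-jets of generators
of \(I\).

\begin{situation}\textbf{Varying the coefficients.}
\label{sit:family}
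After linear changes of the variables and of the equations, we have \(z=(x,y)\)
and \(F=(G,H)\), where \(x\) and \(G\) have \(r\) components, \(y\) and \(H\) have \(n-r\)
components, and \(\partial_{y}H(0)\) is invertible. For \(u\in\C^{n+k+1}\) put
\[
F_{i}(u;z)=\sum_{j}c_{ij}u_{j}\exp(a_{j}\cdot z).
\]
The original system corresponds to \(u=\one=(1,\ldots,1)\). Every Taylor coefficient of
\(F(u;z)\) in \(z\) is \emph{linear} in \(u\). In particular
\[
E=\{u\mid H(u;0)=0\}
\]
is a linear space containing \(\one\), of dimension \(k+r+1\).

For \(u\in E\) near \(\one\), let \(y=Y(u;x)\) be the solution of \(H(u;x,y)=0\) with
\(Y(u;0)=0\), and put
\[
g(u;x)=G(u;x,Y(u;x)).
\]
Then \(\mu=\mu(g(\one;\cdot))\). Define \(\tau_{x}u\in E\) by
\((\tau_{x}u)_{j}=u_{j}\exp\bigl(a_{j}\cdot(x,Y(u;x))\bigr)\). The system
\(F(\tau_{x}u;\cdot)\) is the translate of \(F(u;\cdot)\) by \((x,Y(u;x))\). Hence, for
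small \(x\) and \(x'\),
\begin{equation}
\label{eq:action}
\tau_{x'}\tau_{x}=\tau_{x+x'},\qquad g(\tau_{x}u;x')=g(u;x+x').
\end{equation}
\end{situation}

\begin{situation}\textbf{Perturbation.}
Let \(P\colon\C^{r}\to\C^{r}\) be a polynomial map. To a point
\(\xi=(u,w)\in E\times\C^{r}\) near \(\xi_{0}=(\one,0)\) we attach the germ
\[
f^{P}_{\xi}(x)=g(u;x)+P(w+x).
\]
\end{situation}

\begin{proposition}
\label{prop:integral}
Fix \(P\), and let \(B\subset E\times\C^{r}\) be the closed Euclidean ball of radius
\(\rho\) about \(\xi_{0}\). For \(0<\varepsilon\ll\rho\ll1\),
\[
\mu=\int_{B}\mu(f^{\varepsilon P}_{\xi})\,d\chi(\xi).
\]
\end{proposition}
\begin{proof}
By \eqref{eq:nakayama}, the sets
\(Z_{q}=\{(\varepsilon,\xi)\mid\mu(f^{\varepsilon P}_{\xi})\ge q\}\) are closed and
definable near \((0,\xi_{0})\), and \(Z_{\mu+1}\) is empty there. The integral is
\(\sum_{q=1}^{\mu}\chi(Z_{q,\varepsilon}\cap B)\). By Lemma \ref{lem:balls} we may
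replace \(B\) by a small sublevel set of any other function \(\varrho\).

Put \(\sigma=\tau_{-w}u\). Then \((\sigma,w)\) are holomorphic coordinates near \(\xi_{0}\).
By \eqref{eq:action}, \(\mu(f^{\varepsilon P}_{\xi})\) is the multiplicity of \(w\) as a zero of
\(g(\sigma;\cdot)+\varepsilon P\). Take
\[
\varrho=\max\bigl(|w|,\ |\sigma-\one|^{1/(\mu+1)}\bigr).
\]
The ideal of \(g(\one;\cdot)\) contains \(\mm^{\mu}\), so \(|g(\one;w)|\ge c|w|^{\mu}\) near
\(0\) for some \(c>0\). Let \(|\sigma-\one|\le\rho^{\mu+1}\) and
\(\varepsilon\ll\rho\ll1\). By Rouch\'e's theorem, \(g(\sigma;\cdot)+\varepsilon P\) has exactly
\(\mu\) zeros in \(|w|\le\rho\), counted with multiplicity. Integrating first over \(w\)
and then over the closed ball of \(\sigma\)'s gives \(\mu\).
\end{proof}

\section{A local computation on arcs}
\label{sec:arcs}
\begin{situation}
\label{sit:arcs}
We work in the following setting.
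\begin{itemize}
\item \(\F\) is an algebraically closed field of characteristic zero,
\(\OO=\F[[x_{1},\ldots,x_{r}]]\), and \(\ee_{1},\ldots,\ee_{r}\) is the standard basis of
\(\F^{r}\).
\item \(f\) is an \(r\)-tuple in \(\mm\), with Jacobian matrix \(df\) and Jacobian
\(J=\det df\). We put
\[
\nu(f)=\dim\OO/(f_{1},\ldots,f_{r-1},f_{r}J)\ \ge\ \mu(f).
\]
\item An \emph{arc} is an element \(\gamma\in t\F[[t]]^{r}\). It is \emph{primitive} if
it is not a series in \(t^{j}\) for any \(j>1\). The order of a vector or a matrix is
the least order of its entries.
\item If \(J(\gamma)\ne0\), we put \(p(\gamma)=\ord J(\gamma)\) and
\(\lambda(\gamma)=-\ord\bigl(df(\gamma)^{-1}\bigr)\). By Cramer's rule and by taking
determinants, \(0\le\lambda\le p\le r\lambda\).
\item \(\mathcal{A}(f)\) is the set of primitive arcs with
\(f(\gamma)=t^{m}\ee_{r}\) for some \(m=m(\gamma)\ge1\).
\end{itemize}
\end{situation}

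\begin{lemma}
\label{lem:branches}
Suppose \(\nu(f)<\infty\). Then every \(\gamma\in\mathcal{A}(f)\) satisfies
\(m(\gamma)+p(\gamma)\le\nu(f)\), and
\[
\mu(f)=\#\mathcal{A}(f),\qquad
\nu(f)=\sum_{\gamma\in\mathcal{A}(f)}\Bigl(1+\frac{p(\gamma)}{m(\gamma)}\Bigr).
\]
\end{lemma}
\begin{proof}
The curve \(f_{1}=\cdots=f_{r-1}=0\) is a complete intersection, and \(J\) vanishes on
none of its branches. It is therefore reduced. So \(\mu(f)\) and \(\nu(f)\) are the
sums, over the branches, of the orders of \(f_{r}\) and of \(f_{r}J\) respectively.

A branch on which \(f_{r}\) has order \(m\) has a normalization \(\gamma_{0}\) with
\(f_{r}(\gamma_{0})=t^{m}\). The arcs on that branch along which \(f_{r}\) is a power of
\(t\) are the \(\gamma_{0}(\zeta t^{j})\) with \(\zeta^{m}=1\) and \(j\ge1\). Exactly \(m\) of
them are primitive. All three assertions follow.
\end{proof}

We use Hensel's lemma in the following form.

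\begin{lemma}
\label{lem:hensel}
Let \(\gamma\) be an arc with \(J(\gamma)\ne0\), and put \(\lambda=\lambda(\gamma)\).
\begin{enumerate}
\item A matrix congruent to \(df(\gamma)\) modulo \(t^{\lambda+1}\) has determinant of
order \(p(\gamma)\) and inverse of order \(-\lambda\).
\item If \(f(\gamma)\equiv\beta\bmod t^{M}\) with \(M>2\lambda\), there is a unique arc
\(\gamma^{\ast}\equiv\gamma\bmod t^{\lambda+1}\) with \(f(\gamma^{\ast})=\beta\). It satisfies
\(\gamma^{\ast}\equiv\gamma\bmod t^{M-\lambda}\).
\end{enumerate}
\end{lemma}
\begin{proof}
The matrix in (1) has the form \(df(\gamma)(1+O(t))\). For (2), the map
\(\eta\mapsto\eta+df(\gamma)^{-1}(\beta-f(\gamma+\eta))\) is a \(t\)-adic contraction of
\(t^{\lambda+1}\F[[t]]^{r}\), and it preserves \(t^{M-\lambda}\F[[t]]^{r}\).
\end{proof}

\begin{situation}
Now let \(\F=\C\). Fix \(L\ge1\) and put \(M=2L+1\). For \(1\le m\le L\) and
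\(0\le p\le L\) define
\[
X_{m,p}(f)=\bigl\{\gamma\in(t\C[t]/t^{M})^{r}\ \big|\
f(\gamma)\equiv t^{m}\ee_{r}\bmod t^{M},\ \ord J(\gamma)=p\bigr\}.
\]
The definition also makes sense when \(f(0)\ne0\). The set is then empty.
\end{situation}

\begin{proposition}
\label{prop:arcs}
There are integers \(\theta_{m,p}\), independent of \(f\) and of absolute value at most
\(L\), such that
\[
\mu(f)=\sum_{m=1}^{L}\sum_{p=0}^{L}\theta_{m,p}\,\chi(X_{m,p}(f))
\]
whenever \(f(0)\ne0\), or \(f(0)=0\) and \(\nu(f)\le L\).
\end{proposition}
\begin{proof}
If \(f(0)\ne0\), both sides vanish. Otherwise let \(n_{m,p}\) be the number of arcs
\(\gamma^{\ast}\), primitive or not, with \(f(\gamma^{\ast})=t^{m}\ee_{r}\) and
\(p(\gamma^{\ast})=p\).

Since \(M>2p\), Lemma \ref{lem:hensel} shows that each element of \(X_{m,p}(f)\) is
congruent modulo \(t^{M-p}\) to exactly one such \(\gamma^{\ast}\). Conversely, let
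\(\eta\equiv0\bmod t^{M-p}\). Terms quadratic in \(\eta\) vanish modulo \(t^{M}\), so
\(\gamma^{\ast}+\eta\) lies in \(X_{m,p}(f)\) if and only if
\(df(\gamma^{\ast})\eta\equiv0\bmod t^{M}\). Thus \(X_{m,p}(f)\) is a disjoint union of
\(n_{m,p}\) affine spaces, and \(\chi(X_{m,p}(f))=n_{m,p}\).

Each \(\gamma^{\ast}\) is uniquely of the form \(\gamma_{0}(t^{j})\) with
\(\gamma_{0}\in\mathcal{A}(f)\). By M\"obius inversion, the number of primitive arcs with
invariants \((m,p)\) is \(\sum_{j\mid\gcd(m,p)}\mob(j)\,n_{m/j,p/j}\), where \(\mob\) is
the M\"obius function. By Lemma \ref{lem:branches}, summing over \(m,p\le L\) gives
\(\mu(f)\). So we can take \(\theta_{m,p}=\sum_{j\le L/\max(m,p)}\mob(j)\).
\end{proof}

\section{The codimension estimate}
\label{sec:codim}
We keep the notation of \S\ref{sit:arcs}. By \eqref{eq:nakayama}, the conditions
\(\mu(f)\ge q\) and \(\nu(f)\ge q\) are closed conditions on the \(q\)-jet of \(f\). Here we
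bound their codimensions from below. The method is to differentiate arcs with
respect to parameters. It is an analogue of the criterion of L\^e and Saito
\cite{LS} for deformations of a function with constant Milnor number.

\begin{situation}
\label{sit:multiplicities}
Let \(I,K\subset\OO\) be \(\mm\)-primary ideals, and let \(e\) denote the Samuel
multiplicity. We need three classical facts.
\begin{itemize}
\item The ideal of \(r\) general linear combinations of generators of \(I\) has
colength \(e(I)\) \cite[Chapters 8 and 11]{HS}.
\item Lech's inequality \cite{Le}: \(e(K)\le r!\dim\OO/K\).
\item The inequality of Teissier and Rees--Sharp \cite[Chapter 17]{HS}: the ideal of
\(r-1\) general combinations of generators of \(I\) and one general combination of
generators of \(K\) has colength at most \(e(I)^{(r-1)/r}e(K)^{1/r}\).
\end{itemize}
A derivation of the coefficient field acts on series in \(x\) or in \(t\) coefficient
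by coefficient. It does not lower orders.
\end{situation}

\begin{lemma}
\label{lem:general}
Let polynomials \(g_{1},\ldots,g_{s}\) generate an \(\mm\)-primary ideal \(I\), and let
\(f\) be an \(r\)-tuple in \(\mm\). If \(h_{1},\ldots,h_{r}\) are general linear combinations
of the \(g_{j}\), then \(\nu(f+h)\le(r+1)e(I)\).
\end{lemma}
\begin{proof}
The function \((c,h)\mapsto\nu(cf+h)\) is upper semicontinuous and invariant under
scaling. So it is enough to treat \(f=0\). Enlarging \(\F\), we may take
\(h_{i}=\sum_{j}\alpha_{ij}g_{j}\) with indeterminate coefficients \(\alpha_{ij}\).

We have \(\mu(h)=e(I)\). By Bertini's theorem, \(h_{1},\ldots,h_{r-1}\) cut out a curve
which is smooth in a punctured neighborhood of \(0\). Since \(h_{r}\) is nonconstant on
each branch, \(\nu(h)<\infty\).

Let \(\gamma\in\mathcal{A}(h)\), and apply \(\partial=\partial/\partial\alpha_{ij}\) to the
identity \(h(\gamma)=t^{m}\ee_{r}\). We get
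\[
g_{j}(\gamma)\,\ee_{i}+dh(\gamma)\,\partial\gamma=0 .
\]
So \(g_{j}(\gamma)\,dh(\gamma)^{-1}\) has no pole, for any \(j\). It follows that
\(\lambda(\gamma)\le\min_{j}\ord g_{j}(\gamma)\le m\), and then \(p(\gamma)\le rm\). By Lemma
\ref{lem:branches}, \(\nu(h)\le(r+1)\mu(h)\).
\end{proof}

\begin{theorem}
\label{thm:codim}
Put \(\kappa=2^{r}(r+1)!\). Among complex germs \(f\) with \(f(0)=0\),
\begin{enumerate}
\item the condition \(\mu(f)\ge q\) has codimension at least \(q/r!-1\);
\item the condition \(\nu(f)\ge q\) has codimension at least \(q/\kappa-1\).
\end{enumerate}
\end{theorem}
\begin{proof}
Let \(W\) be the space of polynomials of degree at most \(q+1\) without constant term.
Let \(\Sigma\subset W^{r}\) be an irreducible component, of codimension \(a\), of either
locus. Let \(f\) be its generic point, a tuple with coefficients in \(\C(\Sigma)\).
Neither condition involves the terms of degree \(q+1\), so \(\Sigma\) is stable under
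adding such terms. Lemma \ref{lem:general} with \(I=\mm^{q+1}\) shows that
\(\nu(f)<\infty\). We must prove
\begin{equation}
\label{eq:goal}
\mu(f)\le r!\,(a+1),\qquad\nu(f)\le\kappa(a+1).
\end{equation}

\emph{An ideal of small colength.}
Let \(v\) and \(v'\) be two vectors of \(r\) indeterminates each. Let \(\F\) be an
algebraic closure of \(\C(\Sigma)(v,v')\), and let \(\F_{0}\subset\F\) be the algebraic
closure of \(\C(\Sigma)(v')\). As \(\partial\) runs over the derivations of \(\F\) over
\(\C(v,v')\), the tuples \(\partial f\) form the tangent space
\(T\subset W^{r}\otimes\F\) of \(\Sigma\) at \(f\). It has codimension \(a\) and is defined over
\(\C(\Sigma)\). Put
\[
K_{0}=\{\varphi\in W\otimes\F\mid\varphi v\in T\},
\]
and let \(K\subset\mm\) be the ideal generated by \(K_{0}\). The space \(K_{0}\) is defined over
\(\C(\Sigma)(v)\), has codimension at most \(a\), and contains all forms of degree \(q+1\).
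Hence \(\dim\OO/K\le a+1\), and Lech's inequality gives
\begin{equation}
\label{eq:eK}
e(K)\le r!\,(a+1).
\end{equation}

Let \(\gamma\) be an arc over \(\F_{0}\) such that \(J(\gamma)\ne0\) and \(f(\gamma)\) equals
\(t^{m}\ee_{r}\) or \(t^{m}v'\). Given \(\varphi\in K_{0}\), choose \(\partial\) with
\(\partial f=\varphi v\). Differentiating \(f(\gamma)\), we obtain
\[
\varphi(\gamma)\,df(\gamma)^{-1}v=-\partial\gamma .
\]
The entries of \(v\) are linearly independent over \(\F_{0}\), so \(df(\gamma)^{-1}v\) has
order exactly \(-\lambda(\gamma)\). Therefore
\begin{equation}
\label{eq:order}
\ord\varphi(\gamma)\ge\lambda(\gamma)+\ord\gamma\qquad\text{for all }\varphi\in K.
\end{equation}

\emph{The bound for \(\mu\).}
The preimage under \(f\) of the line through \(v'\) is a curve \(\Gamma\), cut out by
\(r-1\) combinations of the \(f_{i}\) that are generic over \(\C(\Sigma)(v)\). As in Lemma
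\ref{lem:general}, it is reduced and \(J\) vanishes on none of its branches.
Normalize each branch by an arc over \(\F_{0}\) with \(f(\gamma)=t^{m}v'\). These
exponents \(m\) add up to \(\mu(f)\).

From \(d\gamma/dt=mt^{m-1}df(\gamma)^{-1}v'\) we get \(\ord\gamma\ge m-\lambda(\gamma)\). By
\eqref{eq:order}, every \(\varphi\in K\) has order at least \(m\) along \(\gamma\). So
\(\varphi\) has colength at least \(\mu(f)\) on \(\Gamma\). The ideal \((f)\) has multiplicity
\(\mu(f)\), and the last inequality of \S\ref{sit:multiplicities} gives
\[
\mu(f)\le\mu(f)^{(r-1)/r}e(K)^{1/r}.
\]
Thus \(\mu(f)\le e(K)\). With \eqref{eq:eK}, this is the first half of \eqref{eq:goal}.

\emph{The bound for \(\nu\).}
Let \(\tilde f=f+h\), where the \(h_{i}\) are general combinations of polynomial
generators of \(K^{2}\). By Lemma \ref{lem:general} and \eqref{eq:eK},
\[
\nu(\tilde f)\le(r+1)2^{r}e(K)\le\kappa(a+1).
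\]
It remains to show that \(\nu(f)\le\nu(\tilde f)\). By Lemma \ref{lem:branches}, it is
enough to find an injection \(\mathcal{A}(f)\to\mathcal{A}(\tilde f)\) preserving \(m\) and
\(p\).

Let \(\gamma\in\mathcal{A}(f)\) and \(\lambda=\lambda(\gamma)\). The arc is defined over
\(\F_{0}\), because \(\#\mathcal{A}(f)\) is the same over \(\F_{0}\) and over \(\F\). The entries
of \(dh\) lie in \(K\). So \eqref{eq:order} gives
\[
h(\gamma)\equiv0\bmod t^{2\lambda+2},\qquad dh(\gamma)\equiv0\bmod t^{\lambda+1}.
\]
By Lemma \ref{lem:hensel} there is an arc \(\tilde\gamma\equiv\gamma\bmod t^{\lambda+1}\) with
\(\tilde f(\tilde\gamma)=t^{m}\ee_{r}\), and \((\tilde f,\tilde\gamma)\) has the same \(p\) and
\(\lambda\) as \((f,\gamma)\). By the uniqueness in that lemma, \(\gamma\) is the only solution
of \(f(\gamma)=t^{m}\ee_{r}\) congruent to \(\tilde\gamma\) modulo \(t^{\lambda+1}\). Hence
\(\gamma\mapsto\tilde\gamma\) is injective.

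Suppose \(\tilde\gamma(\zeta t)=\tilde\gamma(t)\) for a root of unity \(\zeta\). Then
\(\zeta^{m}=1\), and the same uniqueness gives \(\gamma(\zeta t)=\gamma(t)\), so \(\zeta=1\). Thus
\(\tilde\gamma\) is primitive, and the injection is constructed.
\end{proof}

Part (1) is Theorem \ref{thm:B}.

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}
We return to the notation of Section \ref{sec:reductions}. Recall that
\(1\le r\le k\), and put
\[
L=\kappa(k+r+2),\qquad M=2L+1\le9\kappa k .
\]

\begin{situation}\textbf{Choice of the perturbation.}
Let \(\mathcal{P}\) be the space of polynomial maps \(\C^{r}\to\C^{r}\) of degree at most
\(L+1\), and let \(U\) be a small open neighborhood of \(\xi_{0}\). The map sending
\((\xi,P)\in U\times\mathcal{P}\) to the \((L+1)\)-jet of \(f^{P}_{\xi}\) is a submersion. By
Theorem \ref{thm:codim}(2), the jets with \(f(0)=0\) and \(\nu(f)>L\) have codimension at
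least
\[
r+\frac{L+1}{\kappa}-1>k+2r+1=\dim U .
\]
So the set of \(P\) for which some \(f^{P}_{\xi}\) has such a jet has measure zero. We can
therefore fix \(P_{0}\) such that \(\varepsilon P_{0}\) avoids this set for almost all
\(\varepsilon>0\).

Choose a ball \(B\subset U\) and such an \(\varepsilon\) as in Proposition
\ref{prop:integral}. Write \(P=\varepsilon P_{0}\) and \(f_{\xi}=f^{P}_{\xi}\). Proposition
\ref{prop:arcs} applies to \(f_{\xi}\) for every \(\xi\in B\). By Fubini's theorem,
\begin{equation}
\label{eq:formula}
\mu=\sum_{m,p}\theta_{m,p}\,\chi(\mathcal{X}_{m,p}),\qquad
\mathcal{X}_{m,p}=\{(\xi,\gamma)\mid\xi\in B,\ \gamma\in X_{m,p}(f_{\xi})\}.
\end{equation}
\end{situation}

\begin{situation}\textbf{Equations for \(\mathcal{X}_{m,p}\).}
The germ \(f_{\xi}\) involves the implicit function \(Y\). We keep the first few
coefficients of \(Y(u;\gamma)\) as unknowns and eliminate the others.

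Put \(\ell=\lceil k/n\rceil\). Besides \(u\), \(w\), and
\(\gamma=\sum_{0<j<M}\gamma_{j}t^{j}\), introduce unknowns
\[
\eta=\sum_{0<j<\ell}\eta_{j}t^{j}\quad(\eta_{j}\in\C^{n-r}),\qquad
b=\sum_{0\le j<\ell}b_{j}t^{j}\quad(b_{j}\in\C).
\]
Let \(A=\partial_{y}H(u;\gamma,\eta)\), and impose
\begin{equation}
\label{eq:aux}
H(u;\gamma,\eta)\equiv0,\qquad b\det A\equiv1\pmod{t^{\ell}} .
\end{equation}
For \(\xi\in B\) the matrix \(A\) is invertible at \(t=0\). So \eqref{eq:aux} determines
\(\eta\) and \(b\) uniquely, and adding these unknowns does not change
\(\chi(\mathcal{X}_{m,p})\). Moreover \(\psi=Y(u;\gamma)-\eta\) is divisible by \(t^{\ell}\).

For \(j\ge1\), say that the entries of \(\gamma_{j}\), \(\eta_{j}\), \(b_{j}\) have \emph{level}
\(j\), and extend levels additively to monomials. Consider series in \(t\), modulo
\(t^{M}\), whose coefficients are polynomials in the unknowns. Such a series has
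\emph{type} \(d\) if, for each \(j\), the coefficient of \(t^{j}\) has level at most \(j\) and
degree at most \(d\) in \((u,b_{0})\). Types add under multiplication. The series \(b\) has
type \(1\). So does every partial derivative of \(G\) or \(H\) in \((x,y)\), evaluated at
\((u;\gamma,\eta)\).

Let \(H_{\alpha}=\partial_{y}^{\alpha}H(u;\gamma,\eta)/\alpha!\). Multiplying the Taylor
expansion of \(H(u;\gamma,\eta+\psi)=0\) by \(b\adj A\) gives
\begin{equation}
\label{eq:fixed}
\psi=R+S\psi+\sum_{|\alpha|\ge2}R_{\alpha}\psi^{\alpha},
\end{equation}
where
\[
R=-b\,(\adj A)H_{0},\qquad S=1-b\det A,\qquad R_{\alpha}=-b\,(\adj A)H_{\alpha}.
\]
All of these have type \(n-r+1\le n\). The terms of \(R\) and \(S\) of order less than
\(\ell\) vanish under \eqref{eq:aux}, and we delete them.

Now solve \eqref{eq:fixed} by iteration, starting from \(\psi=0\). By induction, each
entry of \(\psi\) is a linear combination of products with \(q\ge1\) factors taken from
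\(R\) and \(S\), and at most \(q-1\) factors taken from the \(R_{\alpha}\). The same is then
true of every nonconstant monomial \(\psi^{\alpha}\). Such a product is divisible by
\(t^{q\ell}\), so only those with \(q<M/\ell\) matter. Hence every \(\psi^{\alpha}\) is
represented by a series of type \(2n\lceil M/\ell\rceil\), in which \(w\) does not occur.

We have
\[
f_{\xi}(\gamma)=G(u;\gamma,\eta+\psi)+P(w+\gamma).
\]
Let \(\mathcal{J}\) be the Jacobian determinant of \((G+P(w+x),H)\) with respect to
\((x,y)\), evaluated at \((\gamma,\eta+\psi)\). It is the Jacobian of \(f_{\xi}\) along
\(\gamma\) times the unit \(\det\partial_{y}H\), so the two have the same order. Expanding in
powers of \(\psi\), we see that \(f_{\xi}(\gamma)\) and \(\mathcal{J}\) have type
\[
\delta=3n\lceil M/\ell\rceil\le27\kappa n^{2}
\]
and degree at most \(rM\) in \(w\).

Thus \(\chi(\mathcal{X}_{m,p})=\chi(\mathcal{Y}_{m,p})-\chi(\mathcal{Y}_{m,p+1})\), where
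\(\mathcal{Y}_{m,p}\) is defined by the quadratic inequality \(\xi\in B\), the congruences
\eqref{eq:aux}, and
\[
f_{\xi}(\gamma)\equiv t^{m}\ee_{r}\bmod t^{M},\qquad\mathcal{J}\equiv0\bmod t^{p}.
\]
Each of these equations has level less than \(M\), degree at most \(\delta\) in
\((u,b_{0})\), and degree at most \(rM\) in \(w\).
\end{situation}

\begin{situation}\textbf{The count.}
Give weight \(j\delta\) to the unknowns of level \(j\), weight \(M\) to \(b_{0}\) and to linear
coordinates on \(E\), and weight \(\delta\) to the entries of \(w\). Give real and imaginary
parts the same weight. Lemma \ref{lem:weighted} then applies to \(\mathcal{Y}_{m,p}\)
with \(D=(r+2)M\delta\).

Put \(c=2(r+2)\), so that \(2D=cM\delta\). Each complex unknown contributes twice to
\(\Pi\), and so
\[
\Pi^{1/2}=(c\delta)^{k+r+2}\,(cM)^{r}\,
\Bigl(\prod_{0<j<M}\frac{cM}{j}\Bigr)^{r}
\Bigl(\prod_{0<j<\ell}\frac{cM}{j}\Bigr)^{n-r+1}.
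\]
For every \(i\ge1\) we have \(i^{i-1}/(i-1)!\le3^{i-1}\). The third factor is therefore at
most \((3c)^{rM}\). Since \(n(\ell-1)<k\) and \(M/\ell\le9\kappa n\), the fourth is at most
\[
(3cM/\ell)^{n(\ell-1)}\le(27c\kappa n)^{k}.
\]
The sum \eqref{eq:formula} has \(L(L+1)\) terms, with \(|\theta_{m,p}|\le L\). We conclude
that
\[
\mu\le2L^{2}(L+1)\,(cM\delta)^{2}
\Bigl[(c\delta)^{k+r+2}\,(cM)^{r}\,(3c)^{rM}\,(27c\kappa n)^{k}\Bigr]^{2}.
\]
Substitute \(\delta\le27\kappa n^{2}\). The exponent of \(n\) becomes
\[
4+4(k+r+2)+2k=6k+4r+12 .
\]
Because \(k+r+2\le4k\) and \(M\le9\kappa k\), the remaining factor is at most \(C_{r}^{k}\) with
\(\log C_{r}=O(r\kappa\log c)=(r+1)^{O(r)}\). This proves Theorem \ref{thm:main}.
\qed
\end{situation}

\begin{thebibliography}{BDF}

\bibitem[BDF]{BDF}
F.~Bihan, A.~Dickenstein, and J.~Forsg{\aa}rd,
\emph{Sparse systems with high local multiplicity}, arXiv:2402.08410.

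\bibitem[DL]{DL}
J.~Denef and F.~Loeser,
\emph{Lefschetz numbers of iterates of the monodromy and truncated arcs},
Topology \textbf{41} (2002), 1031--1040.

\bibitem[vdD]{vdD}
L.~van den Dries,
\emph{Tame topology and o-minimal structures},
London Math. Soc. Lecture Note Ser. 248, Cambridge University Press, 1998.

\bibitem[Ga1]{Ga1}
A.~Gabrielov,
\emph{Multiplicities of Pfaffian intersections, and the {\L}ojasiewicz inequality},
Selecta Math. (N.S.) \textbf{1} (1995), 113--127.

\bibitem[Ga2]{Ga2}
A.~Gabrielov,
\emph{Multiplicity of a zero of an analytic function on a trajectory of a vector field},
The Arnoldfest, Fields Inst. Commun. 24, Amer. Math. Soc., 1999, 191--200.

\bibitem[GK]{GK}
A.~Gabrielov and A.~Khovanskii,
\emph{Multiplicity of a Noetherian intersection},
Geometry of differential equations, Amer. Math. Soc. Transl. Ser. 2, vol.~186, 1998,
119--130.

\bibitem[HS]{HS}
C.~Huneke and I.~Swanson,
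\emph{Integral closure of ideals, rings, and modules},
London Math. Soc. Lecture Note Ser. 336, Cambridge University Press, 2006.

\bibitem[Kh]{Kh}
A.~Khovanskii,
\emph{Fewnomials}, Transl. Math. Monogr. 88, Amer. Math. Soc., 1991.

\bibitem[KS]{KS}
P.~Koiran and M.~Skomra,
\emph{Intersection multiplicity of a sparse curve and a low-degree curve},
J. Pure Appl. Algebra \textbf{224} (2020).

\bibitem[LS]{LS}
L\^e D\~ung Tr\'ang and K.~Saito,
\emph{La constance du nombre de Milnor donne des bonnes stratifications},
C. R. Acad. Sci. Paris S\'er. A \textbf{277} (1973), 793--795.

\bibitem[Le]{Le}
C.~Lech,
\emph{Note on multiplicities of ideals}, Ark. Mat. \textbf{4} (1960), 63--86.

\bibitem[Mi]{Mi}
J.~Milnor,
\emph{On the Betti numbers of real varieties},
Proc. Amer. Math. Soc. \textbf{15} (1964), 275--280.

\bibitem[Pu1]{Pu1}
A.~V.~Pukhlikov,
\emph{On the multiplicity of solutions of a system of algebraic equations},
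Proc. Steklov Inst. Math. \textbf{276} (2012).

\bibitem[Pu2]{Pu2}
A.~V.~Pukhlikov,
\emph{The Gabrielov--Khovanskii problem for polynomials},
Arnold Math. J. \textbf{3} (2017).

\end{thebibliography}
\end{document}
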